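\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\hZ}{\widehat Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\bf From Zero-Freeness to Strong Spatial Mixing:\\
A Short Proof by Transfer Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shao and Ye showed that a 2-spin system has strong spatial mixing (SSM) wherever its pinned partition functions are zero-free, provided the zero-free region reaches $\lambda=0$ or $\beta\gamma=1$. We give a short, self-contained proof of their theorem. It has two features.
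\begin{enumerate}
\item {\bf One observation replaces the combinatorics.} At $\lambda=0$ and at $\beta\gamma=1$, the transfer matrix between consecutive distance layers of any graph has rank at most one. The Cauchy--Binet formula then shows that distant pinnings do not affect the first Taylor coefficients of a marginal. No Christoffel--Darboux identity, tree reduction, cluster expansion or bijection is used.
\item {\bf One complex variable suffices.} Zero-freeness along a single coordinate line already gives SSM. The assumptions of positivity, bounded degree and closure under self-avoiding walk trees become unnecessary.
\end{enumerate}
The statement of the theorem includes one degenerate case, $\gamma=0$ with $\lambda$ near $0$, which the original argument does not reach. We prove this case separately and show that the closure assumption cannot be dropped there.
\end{abstract}

\section{Introduction}

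A \emph{2-spin system} on a finite simple graph $G=(V,E)$ has complex edge activities $\beta,\gamma$ and a complex external field $\lambda$. A configuration $x:V\to\{+,-\}$ has weight
\[
w(x)=\beta^{m_+(x)}\gamma^{m_-(x)}\lambda^{n_+(x)},
\]
where $m_+$, $m_-$ and $n_+$ count the $(+,+)$ edges, the $(-,-)$ edges and the $+$ vertices. A \emph{partial configuration} $\sigma$ pins the spins of some of the vertices. The \emph{partition function} $Z^\sigma_G$ is the total weight of the configurations extending $\sigma$. The hard-core model is the case $\beta=0$, $\gamma=1$, and the Ising model is the case $\beta=\gamma$.

Two properties express that such a system has no phase transition, and each underlies a method of deterministic approximate counting. \emph{Zero-freeness} of the partition function is the basis of Barvinok's interpolation method~\cite{Bar16}. \emph{Strong spatial mixing} (SSM), the exponential decay with distance of the effect of a change of pinning, is the basis of Weitz's algorithm~\cite{Wei06}. The main theorem of Shao and Ye~\cite{SY24} derives the second property from the first.

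In the statement, a \emph{region} is a simply connected open subset of $\C$. A \emph{quasi-neighborhood} of $z$ is either $\{z\}$ or a region containing $z$. The remaining terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 2]{SY24}}]\label{thm:main}
Let $\G$ be a graph family that contains the self-avoiding walk {\rm(SAW)} trees of its members. Let $U_1,U_2,U_3\subseteq\C$ satisfy one of the following.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item $U_1,U_2$ are quasi-neighborhoods of $\beta_0,\gamma_0\ge0$ with $(\beta_0,\gamma_0)\ne(0,0)$, and $U_3$ is a region containing $0$.
\item $U_2,U_3$ are quasi-neighborhoods of $\gamma_0,\lambda_0>0$ with $0\notin U_2$, and $U_1$ is a region containing $1/\gamma$ for all $\gamma\in U_2$.
\item $U_1,U_3$ are quasi-neighborhoods of $\beta_0,\lambda_0>0$ with $0\notin U_1$, and $U_2$ is a region containing $1/\beta$ for all $\beta\in U_1$.
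\end{enumerate}
If $\G$ is zero-free on $\mathbf U=\big((U_1\times U_2)\setminus\{(0,0)\}\big)\times(U_3\setminus\{0\})$, then $\G$ has SSM at every $(\beta,\gamma,\lambda)\in\mathbf U$.

If $\G$ has bounded degree, the same holds with $\beta_0,\gamma_0,\lambda_0$ any nonzero complex numbers such that $\beta_0\gamma_0=1$.
\end{theorem}

\subsection*{A stronger statement with a shorter proof}

We obtain Theorem~\ref{thm:main} from a statement about one varying parameter, which assumes nothing about the graphs.

\begin{theorem}\label{thm:line}
Let $\G$ be any family of graphs. Fix complex values for two of $\beta,\gamma,\lambda$, and let the third, called $z$, range over a connected open set $U$ containing $z_0$, in one of the following ways:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[\rm(a)] $z=\lambda$ and $z_0=0$, with $\gamma\ne0$;
\item[\rm(b)] $z=\beta$ and $z_0=1/\gamma$, with $\gamma,\lambda\ne0$;
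\item[\rm(c)] $z=\gamma$ and $z_0=1/\beta$, with $\beta,\lambda\ne0$.
\end{enumerate}
Put $U'=U\setminus\{0\}$ in {\rm(a)}, and $U'=U$ otherwise. If $\G$ is zero-free for all $z\in U'$, then $\G$ has SSM for all $z\in U'$.
\end{theorem}

\begin{remark}\label{rem:gap}
Theorem~\ref{thm:line} gives all of Theorem~\ref{thm:main} except the points with $\gamma=0$ in case~1. The argument of~\cite{SY24} does not cover these points either. It uses that marginals tend to $0$ as $\lambda\to0$, whereas for $\gamma=0$ an endpoint of a single edge has marginal $(\beta\lambda+1)/(\beta\lambda+2)$. Section~\ref{sec:zero} supplies a proof for these points, so Theorem~\ref{thm:main} is established exactly as stated.
\end{remark}

\subsection*{Related work}

On lattices, the passage from zero-freeness to decay of correlations is classical. Penrose and Lebowitz~\cite{PL74} deduced a spectral gap for the transfer matrix from a zero-free region containing fugacity $0$; see also Dobrushin and Shlosman~\cite{DS87}. On general graphs, Gamarnik~\cite{Gam23} obtained a weak form of SSM, and Regts~\cite{Reg23} obtained SSM for the hard-core model and for graph homomorphisms. For recent work on the converse, see~\cite{PRR26,SS26b}.

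The overall plan of our proof is that of Regts: bound the marginals by Montel's theorem, and show that two marginals share their first Taylor coefficients at a base point. The latter property was named \emph{local dependence of coefficients} (LDC) in~\cite{SY24}, which also uses the Riemann mapping theorem as we do. We know of three earlier proofs of LDC in this line of work.
\begin{itemize}\setlength{\itemsep}{0pt}
\item Regts~\cite{Reg23} reads it off from a cluster expansion.
\item Shao and Ye~\cite{SY24} prove a Christoffel--Darboux type identity on trees by induction. They then change the pinning one vertex at a time, and pass to general graphs through Weitz's SAW tree theorem for complex parameters.
\item Shao and Shi~\cite{SS26a} prove divisibility relations on general graphs by bijections between pairs of configurations, for the Ising model and several other models.
\end{itemize}
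The reduction of LDC to the divisibility of a $2\times2$ determinant comes from the last two papers, and the appendix of~\cite{SY24} multiplies determinants along a path of a tree. In a different subject, Han and Marcus~\cite{HM07} used rank-one matrices to show that Taylor coefficients associated with a hidden Markov chain stabilize.

\subsection*{Transfer matrices in place of trees}

Our observation is that every graph is a path of distance layers around a vertex $v$. The determinant comparing two pinnings at $v$ is therefore the determinant of a product, with one transfer matrix for each layer before the first disagreement. Each of these matrices has rank at most one at the base point, so each contributes one order of vanishing. This single step handles all graphs, all pairs of pinnings and both base points.

The analysis also becomes shorter. To apply Montel's theorem one needs a point at which the marginals are bounded, and in~\cite{SY24} this is the role of positivity or of bounded degree. We show that the base point always serves. Hence we never leave a coordinate line, and we need no function theory in several variables.

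\subsection*{Organization}
Section~\ref{sec:prelim} contains the definitions and the analytic lemma. Section~\ref{sec:ldc} proves LDC. Section~\ref{sec:ssm} combines the two to prove Theorem~\ref{thm:line} and deduces Theorem~\ref{thm:main}, apart from the case $\gamma=0$, which is treated in Section~\ref{sec:zero}. Section~\ref{sec:conclude} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

The definitions are those of~\cite{SY24}. Let $v$ be a vertex not pinned by $\sigma$. Write $Z^{\sigma,+}$ and $Z^{\sigma,-}$ for the partition functions in which $v$ is additionally pinned to $+$ and to $-$. The \emph{marginal} of $v$ is
\[
P^\sigma=P^\sigma_{G,v}=\frac{Z^{\sigma,+}}{Z^{\sigma,+}+Z^{\sigma,-}}.
\]
We write $\hZ^{\sigma,\pm}$ for $Z^{\sigma,\pm}$ with the factors $\lambda$ of the vertices pinned to $+$ by $\sigma$ removed; the vertex $v$ keeps its factor. These are still polynomials in $\beta,\gamma,\lambda$, and they have the same ratio as $Z^{\sigma,\pm}$.

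A partial configuration is \emph{feasible} at $(\beta,\gamma,\lambda)$ unless $\beta=0$ and it pins two adjacent vertices to $+$, or $\gamma=0$ and it pins two adjacent vertices to $-$. An unpinned vertex is \emph{proper} to $\sigma$ if pinning it to either spin gives a feasible partial configuration.

\begin{definition}[Zero-freeness]
A family $\G$ is zero-free on a set of parameters if, at each point of the set, $Z_G^\sigma\ne0$ for every $G\in\G$ and every $\sigma$ feasible at that point.
\end{definition}

Two partial configurations $\sigma,\tau$ \emph{differ} at a vertex if exactly one of them pins it, or if they pin it to opposite spins. Let $d(v,\sigma\ne\tau)$ be the distance from $v$ to the nearest such vertex. It is $\infty$ if there is none in the component of $v$.

\begin{definition}[SSM]
Let $(\beta,\gamma)\ne(0,0)$ and $\lambda\ne0$. A family $\G$ has SSM at $(\beta,\gamma,\lambda)$ if there are constants $C$ and $r>1$ such that
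\[
|P^\sigma_{G,v}-P^\tau_{G,v}|\le Cr^{-d(v,\sigma\ne\tau)}
\]
for all $G\in\G$, all feasible $\sigma,\tau$, and all $v$ proper to both.
\end{definition}

SAW trees appear only in Section~\ref{sec:zero}. All we use is that the SAW tree of $G$ rooted at $v$ is a finite tree containing a copy of every path of $G$ that starts at $v$.

\subsection{Tools from complex analysis}

Besides the maximum principle, we use two textbook theorems~\cite[Chapters VII and XII]{Con78}.
\begin{itemize}\setlength{\itemsep}{0pt}
\item \emph{The Riemann mapping theorem.} A bounded region can be mapped biholomorphically onto the unit disk, with any given point sent to $0$.
\item \emph{Montel's theorem.} Every sequence of holomorphic maps from a connected open set $\Omega\subseteq\C$ to $\C\setminus\{0,1\}$ has a subsequence that converges, uniformly on compact sets, to a holomorphic function or to $\infty$.
\end{itemize}

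\begin{lemma}\label{lem:montel}
Let $\Omega\subseteq\C$ be connected and open, let $S\subset\Omega$ be compact and nonempty, and let $K>0$. There is $M$ such that every holomorphic $f:\Omega\to\C\setminus\{0,1\}$ with $\min_S|f|\le K$ has $\max_S|f|\le M$.
\end{lemma}
\begin{proof}
A sequence with $\min_S|f_n|\le K$ and $\max_S|f_n|\to\infty$ would contradict Montel's theorem.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $U$ be a bounded region, let $z_0,z_1\in U$, and let $K>0$. Let $\mathcal F$ be the set of holomorphic functions $f$ on $U$ such that
\[
f\ne1\text{ on }U,\qquad f\ne0\text{ on }U\setminus\{z_0\},\qquad |f(z_0)|\le K.
\]
There are $C$ and $r>1$ such that $|f(z_1)-g(z_1)|\le Cr^{-k}$ whenever $f,g\in\mathcal F$ and $f-g$ vanishes to order at least $k$ at $z_0$.
\end{lemma}
\begin{proof}
By the Riemann mapping theorem, assume that $U$ is the unit disk and $z_0=0$. Choose $r>1$ and $\rho$ with $r|z_1|<\rho<1$, and let $S$ be the circle $|z|=\rho$. For $f\in\mathcal F$, the maximum principle for $1/(1-f)$ gives a point of $S$ where $|1-f|\le|1-f(0)|$. Hence $\min_S|f|\le K+2$. Lemma~\ref{lem:montel}, on the punctured disk, gives a bound $|f|\le M$ on $S$ for all $f\in\mathcal F$. The maximum principle for $(f-g)/z^k$ now gives $|f(z_1)-g(z_1)|\le2M(|z_1|/\rho)^k\le2Mr^{-k}$.
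\end{proof}

\section{Rank-one transfer matrices give LDC}\label{sec:ldc}

By the Cauchy--Binet formula, every $2\times2$ minor of a matrix product $XY$ is a sum, possibly empty, of products of a $2\times2$ minor of $X$ and a $2\times2$ minor of $Y$.

\begin{lemma}\label{lem:det}
Let $\beta,\gamma,\lambda$ be polynomials in $z$ such that $\lambda=0$ or $\beta\gamma=1$ at $z=z_0$. Let $G$ be any graph, let $v$ be pinned by neither $\sigma$ nor $\tau$, and let $k$ be an integer with $1\le k\le d(v,\sigma\ne\tau)$. Then
\[
(z-z_0)^k\quad\text{divides}\quad\hZ^{\sigma,+}\hZ^{\tau,-}-\hZ^{\sigma,-}\hZ^{\tau,+}.
\]
\end{lemma}
\begin{proof}
For $0\le i<k$, let $V_i$ be the set of vertices at distance $i$ from $v$, and let $V_k$ consist of all other vertices. Every edge lies inside a layer or joins consecutive layers, and $\sigma,\tau$ differ only on $V_k$. For $i<k$, let $X_i$ be the set of spin assignments to $V_i$ that respect the common pinning, so that $X_0=\{+,-\}$. Let $X_k$ be the set of all spin assignments to $V_k$.

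For $i<k$, define an $X_i\times X_{i+1}$ matrix by
\[
W_i(x,y)=\lambda^{n(x)}\,h(x)\prod_{\substack{uu'\in E\\ u\in V_i,\ u'\in V_{i+1}}}J(x_u,y_{u'}),
\qquad J=\begin{pmatrix}\beta&1\\1&\gamma\end{pmatrix}.
\]
Here $J$ is indexed by $(+,-)$, $n(x)$ is the number of unpinned $+$ vertices of $x$, and $h(x)$ is the product of the activities of the edges inside the layer. Let $W_k$ have rows indexed by $X_k$ and two columns, indexed by $\sigma$ and $\tau$. Its entry at $(y,\sigma)$ is $0$ if $y$ conflicts with $\sigma$. Otherwise it is $\lambda^{n(y)}h(y)$, with ``unpinned'' referring to $\sigma$. The column $\tau$ is defined likewise. Summing over the spins layer by layer gives
\[
\begin{pmatrix}\hZ^{\sigma,+}&\hZ^{\tau,+}\\ \hZ^{\sigma,-}&\hZ^{\tau,-}\end{pmatrix}=W_0W_1\cdots W_{k-1}W_k .
\]

At $z_0$, each $W_i$ with $i<k$ has rank at most one. Indeed, if $\lambda=0$, only the single row with $n(x)=0$ can be nonzero. If $\beta\gamma=1$, then $J$ has rank one, so $W_i(x,y)$ is a function of $x$ times a function of $y$. Thus $z-z_0$ divides every $2\times2$ minor of each of $W_0,\dots,W_{k-1}$. By Cauchy--Binet, $(z-z_0)^k$ divides the determinant of the product.
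\end{proof}

Lemma~\ref{lem:det} gives LDC as soon as the denominator in the following identity is nonzero at $z_0$:
\begin{equation}\label{eq:diff}
P^\sigma-P^\tau=\frac{\hZ^{\sigma,+}\hZ^{\tau,-}-\hZ^{\sigma,-}\hZ^{\tau,+}}{(\hZ^{\sigma,+}+\hZ^{\sigma,-})(\hZ^{\tau,+}+\hZ^{\tau,-})}.
\end{equation}

\section{Zero-freeness implies SSM}\label{sec:ssm}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Reversing all spins gives $Z^\sigma_G(\beta,\gamma,\lambda)=\lambda^{|V|}Z_G^{-\sigma}(\gamma,\beta,1/\lambda)$ and replaces each marginal $P$ by $1-P$. So (c) follows from (b), and we treat (a) and (b).

Fix $z_1\in U'$. Shrink $U$ to a bounded region containing $z_0$ and $z_1$, for instance a thin neighborhood of a simple polygonal arc joining them. In (b), if $z_1\ne0$, choose this region to avoid $0$. Then every partial configuration feasible at $z_1$ is feasible throughout $U$.

Consider any $G\in\G$, any $\sigma$ feasible at $z_1$, and any $v$ proper to $\sigma$ at $z_1$. By zero-freeness, $\hZ^{\sigma,+}$, $\hZ^{\sigma,-}$ and their sum have no zero in $U'$. So $P^\sigma$ is holomorphic and omits $0$ and $1$ on $U'$. It remains to examine the base point.

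\smallskip
\emph{Case} (a). At $\lambda=0$ we have $\hZ^{\sigma,+}=0$, and $\hZ^{\sigma,-}$ is the product of the edge activities of the configuration that extends $\sigma$ by $-$ spins. This product is nonzero because $\gamma\ne0$ and $\sigma$ is feasible. So $P^\sigma$ is holomorphic at $0$, and $P^\sigma(0)=0$.

\smallskip
\emph{Case} (b). Let $D$ be the degree of $v$. When $\beta\gamma=1$, changing $v$ from $-$ to $+$ multiplies the activity of each incident edge by $\beta$, whatever the spin at its other end. Hence
\[
P^\sigma(z_0)=\frac{R}{1+R},\qquad R=\lambda z_0^D.
\]
Choose $\varepsilon>0$ such that $z_0e^s\in U$ for all complex $s$ with $|s|<\varepsilon$. Pinning every vertex other than $v$ to $+$ gives the partition function $\lambda^{|V|-1}\beta^{|E|-D}(1+\lambda\beta^D)$. Zero-freeness at $\beta=z_0e^s$ therefore gives $1+Re^{Ds}\ne0$ for $|s|<\varepsilon$. If $D\ge1$, it follows that $R$ lies outside $\{-e^{s}:|s|<\varepsilon\}$, a fixed neighborhood of $-1$. If $D=0$, then $R=\lambda$ is a fixed number, different from $-1$. So $|P^\sigma(z_0)|$ is bounded independently of $G$, $\sigma$ and $v$.

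\smallskip
In both cases all the marginals lie in one set $\mathcal F$ as in Lemma~\ref{lem:decay}, and the denominator of~\eqref{eq:diff} is nonzero at $z_0$. By Lemma~\ref{lem:det}, $P^\sigma-P^\tau$ vanishes at $z_0$ to order at least $k$, for every integer $k\le d(v,\sigma\ne\tau)$. Lemma~\ref{lem:decay} gives $|P^\sigma(z_1)-P^\tau(z_1)|\le Cr^{-k}$ for all these $k$, which is SSM at $z_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} at points with $\gamma\neq0$ in case 1, and in cases 2 and 3]
Fix a point $(\beta,\gamma,\lambda)\in\mathbf U$ and apply Theorem~\ref{thm:line} to a coordinate line through it. In case~1 with $\gamma\ne0$, use (a) with $U=U_3$. In case~2, use (b) with $U=U_1$. In case~3, use (c) with $U=U_2$. The numbers $\beta_0,\gamma_0,\lambda_0$ play no role, so this covers the bounded-degree clause as well.
\end{proof}

\section{The degenerate case \texorpdfstring{$\gamma=0$}{gamma = 0}}\label{sec:zero}

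When $\gamma=0$, the $-$ vertices form an independent set, and $\lambda$ near $0$ means large fugacity. The theorem holds here for a different reason: zero-freeness excludes all trees of large diameter.

\begin{lemma}\label{lem:diam}
For all $\beta_0,\delta>0$ there is $L$ such that every tree $T$ that is zero-free on $\{\beta_0\}\times\{0\}\times[-\delta,0)$ has diameter at most $L$.
\end{lemma}
\begin{proof}
Put $a_u=\beta_0^{-\deg_Tu}$. The configuration whose $-$ vertices form the independent set $I$ has weight proportional to $\prod_{u\in I}(a_u/\lambda)$. For a subtree $H$ with root $u$, pin all vertices outside $H$ to $+$, and let $y_H$ be the reciprocal of the marginal of $u$. By zero-freeness, $y_H$ is real, continuous and nonzero on $[-\delta,0)$, so its sign is constant there. Let $H_1,\dots,H_m$ be the \emph{branches} of $H$, that is, the components of $H-u$ rooted at the neighbors of $u$. Splitting according to whether $u\in I$ gives
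\begin{equation}\label{eq:rec}
y_H=1+\frac{a_u}{\lambda\,y_{H_1}\cdots y_{H_m}}.
\end{equation}
By induction using~\eqref{eq:rec}, as $\lambda\uparrow0$ either $y_H$ or $\lambda y_H$ has a finite positive limit, and the second alternative occurs exactly when every branch is of the first kind. Therefore, throughout $[-\delta,0)$,
\begin{equation}\label{eq:sign}
y_H<0\iff y_{H_j}>0\text{ for all }j.
\end{equation}
In particular, a path rooted at one end has $y<0$ if it has an odd number of vertices, and $y>0$ if it has an even number. From now on take $\lambda=-\delta$ and write $b_u=a_u/\delta$.

\smallskip
\emph{Growth along a path.} Let $u_1\dots u_n$ be a path in $T$, and write $b_i=b_{u_i}$. Root the paths $u_1\dots u_i$ and $u_2\dots u_i$ at $u_i$. Let $-o_i$ be the value of $y$ for the odd one and $e_i$ the value for the even one, with $e_1=1$ for the empty path. Then $o_i,e_i>0$, $o_1=b_1-1$, and~\eqref{eq:rec} gives
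\[
o_i=\frac{b_i-e_{i-1}}{e_{i-1}},\qquad e_i=\frac{b_i+o_{i-1}}{o_{i-1}}\qquad(i\ge2).
\]
So $b_1>1$ and $1\le e_{i-1}<b_i$. Hence $\frac{e_i}{o_i}\ge\frac{e_{i-1}}{o_{i-1}}\cdot\frac{b_i}{b_i-1}$, and therefore
\begin{equation}\label{eq:growth}
b_1\,\frac{e_i}{o_i}\ \ge\ \prod_{j=1}^i\frac{b_j}{b_j-1}\ >\ 1.
\end{equation}

\emph{The weights are bounded.} Every leaf of $T$ has $b_u=\ell:=1/(\beta_0\delta)$. Suppose $u$ has degree at least $4$. In each of four components of $T-u$, take a path from a leaf of $T$ to the neighbor of $u$, and let $o^{(j)},e^{(j)}$ be its final values. By~\eqref{eq:growth}, $o^{(j)}<\ell e^{(j)}$. Apply~\eqref{eq:rec} and~\eqref{eq:sign} to the root $u$ with the four even paths attached, and then with two of the odd paths attached. This gives
\[
b_u>e^{(1)}e^{(2)}e^{(3)}e^{(4)},\qquad b_u<o^{(1)}o^{(2)},\qquad b_u<o^{(3)}o^{(4)}.
\]
Thus $b_u^2<\ell^4b_u$, that is, $b_u<\ell^4$. At vertices of degree at most $3$, $b_u$ takes one of four fixed values. So $b_u\le B$ for all $u$, where $B\ge2$ depends only on $\beta_0$ and $\delta$.

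\smallskip
\emph{Paths are short.} On a path with $n\ge3$ vertices we have $e_{n-2}<b_{n-1}\le B$ and $1/o_{n-2}<e_{n-1}<b_n\le B$. Now~\eqref{eq:growth} with $i=n-2$ gives $\big(B/(B-1)\big)^{n-2}<B^3$, which bounds $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} at points with $\gamma=0$ in case 1]
Let $(\beta,0,\lambda)\in\mathbf U$, so that $\beta\ne0$.

Suppose first that $U_2$ is open. If a vertex has degree $D\ge1$, pinning all other vertices to $-$ gives the partition function $\gamma'^{\,|E|-D}(\lambda'+\gamma'^{\,D})$ at $(\beta,\gamma',\lambda')$. For small $\gamma'\ne0$ it vanishes at $(\beta,\gamma',-\gamma'^{\,D})\in\mathbf U$, a contradiction. So no graph in $\G$ has an edge, and SSM is trivial.

Otherwise $U_2=\{0\}$. Then $\gamma_0=0$, so the bounded-degree clause does not apply and $\beta_0>0$. Choose $\delta>0$ with $[-\delta,\delta]\subset U_3$. By Lemma~\ref{lem:diam}, the SAW trees of the graphs in $\G$ have diameter at most $L$. Hence every finite distance in a graph of $\G$ is at most $L$.

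The marginals of proper vertices omit $0$ and $1$ on $\mathbf U$, and they lie in $(0,1)$ at $(\beta_0,0,\delta)$. Lemma~\ref{lem:montel} on $U_3\setminus\{0\}$, with $S=\{\delta,\lambda\}$, bounds them uniformly at $(\beta_0,0,\lambda)$. If $\beta\ne\beta_0$, apply the lemma again on $U_1\setminus\{0\}$, with $S=\{\beta_0,\beta\}$. We obtain a uniform bound $M$ at $(\beta,0,\lambda)$.

If $d(v,\sigma\ne\tau)=\infty$, then $P^\sigma=P^\tau$, since partition functions factor over components. Otherwise $d(v,\sigma\ne\tau)\le L$. So SSM holds with $r=2$ and $C=2^{L+1}M$.
\end{proof}

\begin{remark}
The closure assumption is needed in this case, so the condition $\gamma\ne0$ cannot be removed from Theorem~\ref{thm:line}(a). Take $\beta=1/2$ and $\gamma=0$. Form $G_k$ from a cycle of length $4k$ by replacing each vertex with a clique of size $m$ and joining consecutive cliques completely. This graph is regular of degree $D=3m-1$. For feasible $\sigma$, the function $Z^\sigma$ is a nonzero monomial times the independence polynomial of an induced subgraph, evaluated at $2^D/\lambda$. That polynomial has nonnegative integer coefficients with sum at most $(m+1)^{4k}$, so its roots have modulus at most $(m+1)^{4k}$. For large $m$, the graph $G_k$ is therefore zero-free on $0<|\lambda|<2$.

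Now take $\lambda=1$. Let $\sigma$ pin to $+$ every vertex outside a shortest path of length $2k$ starting at $v$, and let $\tau$ also pin the far end of this path to $+$. As $m\to\infty$, the set of $-$ vertices becomes a uniformly random maximum independent set of the unpinned path. Thus $P^\sigma\to0$ and $P^\tau\to1/(k+1)$, while $d(v,\sigma\ne\tau)=2k$. If $m=m(k)$ is large enough, the family $\{G_k\}$ is zero-free on $0<|\lambda|<2$ but has no SSM at $\lambda=1$.
\end{remark}

\section{Concluding remarks and questions}\label{sec:conclude}

The proof of Theorem~\ref{thm:line}(b) applies unchanged to the line $\beta=\gamma=z$, with $\lambda\ne0$ fixed, $z_0=\pm1$ and $z_1\ne0$. This gives the Ising theorem of Shao and Ye~\cite[Theorem 3]{SY24} for arbitrary graph families.

Shao and Ye ask why $\lambda=0$ and $\beta\gamma=1$ are special. Lemma~\ref{lem:det} offers one explanation: at these parameters every layer of every graph transmits a matrix of rank at most one. They also ask whether their Christoffel--Darboux type identity extends to general graphs. Lemma~\ref{lem:det} extends the vanishing at $\lambda=0$ and $\beta\gamma=1$, which is all that SSM requires, but it does not give a product formula.

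Montel's theorem is the deepest tool that remains. Can the uniform bound on the marginals be obtained from zero-freeness by a direct estimate?

\begin{thebibliography}{PRR26}

\bibitem[Bar16]{Bar16}
A.~Barvinok.
\newblock \emph{Combinatorics and Complexity of Partition Functions}.
\newblock Springer, 2016.

\bibitem[Con78]{Con78}
J.~B. Conway.
\newblock \emph{Functions of One Complex Variable I}, second edition.
\newblock Springer, 1978.

\bibitem[DS87]{DS87}
R.~L. Dobrushin and S.~B. Shlosman.
\newblock Completely analytical interactions: constructive description.
\newblock \emph{J. Stat. Phys.}, 46:983--1014, 1987.

\bibitem[Gam23]{Gam23}
D.~Gamarnik.
\newblock Correlation decay and the absence of zeros property of partition functions.
\newblock \emph{Random Structures Algorithms}, 62, 2023. arXiv:2011.04915.

\bibitem[HM07]{HM07}
G.~Han and B.~Marcus.
\newblock Derivatives of entropy rate in special families of hidden Markov chains.
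\newblock \emph{IEEE Trans. Inform. Theory}, 53, 2007. arXiv:cs/0603059.

\bibitem[PL74]{PL74}
O.~Penrose and J.~L. Lebowitz.
\newblock On the exponential decay of correlation functions.
\newblock \emph{Comm. Math. Phys.}, 39:165--184, 1974.

\bibitem[PRR26]{PRR26}
H.~Peters, G.~Regts, and J.~Reppekus.
\newblock Decay of correlations and zeros for the hard-core model.
\newblock arXiv:2603.17858, 2026.

\bibitem[Reg23]{Reg23}
G.~Regts.
\newblock Absence of zeros implies strong spatial mixing.
\newblock \emph{Probab. Theory Related Fields}, 186, 2023. arXiv:2111.04809.

\bibitem[SS26a]{SS26a}
S.~Shao and K.~Shi.
\newblock Zero-freeness is all you need: a Weitz-type FPTAS for the entire Lee--Yang zero-free region.
\newblock In \emph{ITCS 2026}, LIPIcs 362, article 114. arXiv:2509.06623.

\bibitem[SS26b]{SS26b}
S.~Shao and K.~Shi.
\newblock Coupling independence implies zero-freeness.
\newblock arXiv:2610.12456, 2026.

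\bibitem[SY24]{SY24}
S.~Shao and X.~Ye.
\newblock Strong spatial mixing for general 2-spin systems: a unified approach from zero-freeness.
\newblock arXiv:2401.09317, 2024.

\bibitem[Wei06]{Wei06}
D.~Weitz.
\newblock Counting independent sets up to the tree threshold.
\newblock In \emph{STOC 2006}, pages 140--149.

\end{thebibliography}
\end{document}
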